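\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\cA}{\mathcal{A}}
\nc{\cE}{\mathcal{E}}
\nc{\cF}{\mathcal{F}}
\nc{\cG}{\mathcal{G}}
\nc{\cI}{\mathcal{I}}
\nc{\cK}{\mathcal{K}}
\nc{\cM}{\mathcal{M}}
\nc{\cN}{\mathcal{N}}
\nc{\cO}{\mathcal{O}}
\nc{\cP}{\mathcal{P}}
\nc{\bA}{\mathbb{A}}
\nc{\bC}{\mathbb{C}}
\nc{\bQ}{\mathbb{Q}}
\nc{\fb}{\mathfrak{b}}
\nc{\fc}{\mathfrak{c}}
\nc{\fg}{\mathfrak{g}}
\nc{\fn}{\mathfrak{n}}
\nc{\ft}{\mathfrak{t}}
\nc{\fu}{\mathfrak{u}}
\nc{\Bun}{\mathrm{Bun}}
\nc{\Gr}{\mathrm{Gr}}
\nc{\Fl}{\mathrm{Fl}}
\nc{\ad}{\mathrm{ad}}
\nc{\Ad}{\mathrm{Ad}}
\nc{\Aut}{\mathrm{Aut}}
\nc{\Lie}{\operatorname{Lie}}
\nc{\Spec}{\operatorname{Spec}}
\nc{\rk}{\operatorname{rk}}
\nc{\reg}{\mathrm{reg}}
\nc{\fin}{\mathrm{fin}}

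\begin{document}
\title{A short proof of the complete integrability of the parahoric Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia, Kamgarpour and Varma proved that the Hitchin map of a parahoric group scheme on a complex curve of genus at least two is a completely integrable system. We give a direct proof, which needs no ramified covers, stability conditions or non-abelian Hodge theory. The stack of torsors is very good because the nilpotent Higgs fields on a torsor with automorphism group of dimension $d>0$ span a space of dimension greater than $d$. The Hitchin map is proper over the locus of integral cameral curves because its source is separated there and is dominated by a projective family cut out of the Beilinson--Drinfeld Grassmannian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hitchin \cite{Hit} discovered a completely integrable system on the cotangent bundle of the moduli space of $G$-bundles on a curve. Baraglia, Kamgarpour and Varma \cite{BKV} extended his theorem to torsors under parahoric group schemes. The purpose of this paper is to give a simpler proof of their result. We assume no theorem about the ordinary Hitchin system, which is recovered as a special case.

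\subsection{Parahoric group schemes}
Let $X$ be a smooth connected projective curve over $\bC$ of genus $g_X\geq 2$, with canonical bundle $\Omega$. Write $\cO_x$ for the completed local ring at $x$ and $\cK_x$ for its fraction field. Fix a simple, simply connected group $G$ with centre $Z(G)$, a Borel subgroup $B$, and a finite set $D\subset X$, possibly empty. The preimage $I_x$ of $B$ in $G(\cO_x)$ is the standard Iwahori subgroup of $G(\cK_x)$.

Throughout, $\cG$ is a smooth affine group scheme over $X$ which equals the constant group $G$ over $X-D$, and for which $\cG(\cO_x)\subset G(\cK_x)$ is a parahoric subgroup at each $x\in D$. Let $\Bun_\cG$ be the stack of $\cG$-torsors, and put $N=\dim\Bun_\cG$.

\subsection{The integrable system}
The cotangent stack $\cM=T^*\Bun_\cG$ classifies \emph{Higgs bundles} $(\cE,\phi)$, where $\cE$ is a $\cG$-torsor and $\phi\in H^0(\ad^*(\cE)\otimes\Omega)$. Let $Q_1,\dots,Q_\ell$ be free homogeneous generators of $\bC[\fg]^G$, of degrees $d_1,\dots,d_\ell$, and put $L=\Omega(D)$. Evaluating the $Q_i$ on $\phi$ gives a morphism
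\[
\cM\longrightarrow \bA=\bigoplus_i H^0(X,L^{d_i}).
\]

\begin{defe}
Let $\cA\subset\bA$ be the closure of the image. The morphism $h:\cM\to\cA$ is the parahoric Hitchin map, and $\cN=h^{-1}(0)$ is the global nilpotent cone.
\end{defe}

Following Beilinson and Drinfeld \cite[\S1.1]{BD}, we call $\Bun_\cG$ \emph{very good} if, for each $d>0$, the locus where $\dim\Aut(\cE)=d$ has codimension greater than $d$.

\begin{thm}\label{t:main}
The following statements hold.
\begin{enumerate}
\item[(i)] $\cN$ is a Lagrangian substack of $\cM$.
\item[(ii)] $\Bun_\cG$ is very good.
\item[(iii)] Functions pulled back along $h$ Poisson commute.
\item[(iv)] $\cA$ is irreducible of dimension $N$. The map $h$ is surjective, all its fibres have pure dimension $N$, and it is flat over the smooth locus of $\cA$.
\item[(v)] Over a dense open subset $U\subset\cA$, the map $h$ is smooth and proper, and each fibre is Lagrangian and is a $Z(G)$-gerbe over a disjoint union of abelian varieties.
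\end{enumerate}
\end{thm}

Two observations shorten the proof. The first concerns (ii). Nilpotent Higgs fields are conormal to any family of torsors at its generic point. So it is enough to find more than $d$ independent nilpotent Higgs fields on a single torsor with $\dim\Aut(\cE)=d$, and Riemann--Roch supplies them (Lemma \ref{l:span}).

The second concerns (v). By (ii), the stack $\cM$ is irreducible. We lift its generic point to the Beilinson--Drinfeld Grassmannian and take the closure. This gives one variety, projective over $\cA$, which dominates $\cM$ (Lemma \ref{l:cover}). It follows that $h$ is proper wherever it is separated, with no need for a boundedness theorem or for semistable reduction. A short calculation on the cameral curve then gives both separatedness and the automorphism groups.

\subsection{What is old and what is new?}
Theorem \ref{t:main} is due to Baraglia, Kamgarpour and Varma \cite{BKV}, who state surjectivity when $\cA$ is smooth. They pass to equivariant bundles on a Galois cover \cite{BS}, and prove (ii) by reduction to Levi subgroups modulo their centres. For (v) they first prove that the Hitchin map on the polystable moduli space is proper, using non-abelian Hodge theory \cite{BGM} and Yokogawa's theorem for $\mathrm{GL}_n$ \cite{Yok}. Hodge theory and Hamiltonian flows then control automorphisms and stability along generic fibres. We neither use nor reprove their intermediate theorem on the polystable moduli space.

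Among later works, Wang \cite{Wan} studies the generic fibres through root stacks and regular centralisers. Kydonakis and Zhao \cite{KZ} treat the Poisson moduli space of logahoric Higgs torsors, using level structures and cameral covers. R\'ega has constructed good moduli spaces of semistable parahoric Higgs torsors; see \cite{Rot}. For parabolic vector bundles, Soibelman \cite{Soi} has a different approach to the very good property.

Several of our steps are borrowed. For constant groups, isotropy of $\cN$ is due to Laumon \cite{Lau} and Faltings \cite{Fal}. Lemma \ref{l:conormal} is a cocycle version of Ginzburg's proof \cite{Gin}, which was first adapted to parahorics in \cite{Var,BKV}. Multiplication by holomorphic differentials and the rank estimate in Lemma \ref{l:span} both have their origin in \cite[\S2.10.5]{BD}. Section \ref{s:poisson} and the final Liouville argument are standard \cite{Hit,Bot,Gin,BKV}, and we include them for completeness.

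Properness over an elliptic locus is also a familiar phenomenon \cite{Fal,Ngo,CL,Yun}, and Lemma \ref{l:sep} is a version of the valuative arguments used for it. Building Higgs bundles by modifying the Kostant section is the idea behind Ng\^o's product formula \cite{Ngo}. The contribution of this paper is the route through Lemmas \ref{l:span} and \ref{l:cover}.

\section{Parahoric torsors and Higgs fields}

This section fixes notation and lists the standard facts we use. The letter $k$ denotes an algebraically closed field containing $\bC$. A \emph{frame} of a torsor is a section of it.

Since $g_X\ge2$, we can fix a point $y_0\in X-D$ and non-zero differentials $\xi_0,\xi_1\in H^0(\Omega)$ with $\xi_0(y_0)\neq0$ and $\xi_1(y_0)=0$. The function $z=\xi_1/\xi_0$ is not constant. Let $X'$ be the complement of $D$ and of the zeros of $\xi_0$. Over $X'$ we always trivialise $\Omega$ and $L$ by $\xi_0$.

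\subsection{Lie theory}
Let $T\subset B$ be a maximal torus, $W$ the Weyl group and $\fn$ the nilradical of $\fb$. We identify $\fg$ with $\fg^*$ by the Killing form $\kappa$, and write $\chi=(Q_1,\dots,Q_\ell):\fg\to\fc=\ft/W$.
\begin{enumerate}
\item[(L1)] The map $\ft\to\fc$ is finite and flat. It is \'etale exactly on the regular locus $\ft^\reg$, which is a $W$-torsor over its image. The map
\[
G\times\ft^\reg\to\fg\times_\fc\ft^\reg,\qquad (g,v)\mapsto(\Ad_gv,v),
\]
is a $T$-torsor.
\item[(L2)] The map $\chi$ has a section $\epsilon:\fc\to\fg$ \cite{Kos}.
\item[(L3)] Over a field $F\supset\bC$, each nilpotent element of $\fg(F)$ is $G(F)$-conjugate into $\fn(F)$. Indeed, by Jacobson--Morozov it has weight two for a cocharacter defined over $F$, and such a cocharacter is $G(F)$-conjugate to a dominant cocharacter of $T$.
\item[(L4)] Every torsor under a connected linear algebraic group over $k(X)$ is trivial. This is Tsen's theorem combined with \cite[Theorem 1.9]{Ste}.
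\end{enumerate}

\subsection{Torsors}\label{ss:torsors}
The stack $\Bun_\cG$ is algebraic, locally of finite type, smooth and connected \cite{Hei}. Its diagonal is affine because $\cG$ is affine. For each torsor $\cE$ we have
\[
\Lie\Aut(\cE)=H^0(\ad(\cE)),\qquad h^1(\ad(\cE))-h^0(\ad(\cE))=N.
\]

Each parahoric has a conjugate containing $I_x$. Conjugating the groups $\cG(\cO_x)$ replaces $\cG$ by the automorphism group scheme of a $\cG$-torsor, which changes neither $\Bun_\cG$ nor $h$. So we assume $I_x\subset\cG(\cO_x)$ for all $x\in D$.

Let $\cI$ be the parahoric group scheme with $\cI(\cO_x)=I_x$ for $x\in D$. Its torsors are $G$-bundles with a $B$-reduction at each point of $D$. The inclusions above extend to a homomorphism $\cI\to\cG$ which is the identity off $D$ \cite[\S1.7]{BT}.

\emph{Every $\cG$-torsor on $X_k$ is induced from an $\cI$-torsor.} Indeed, by smoothness it has frames on the formal discs around $D$. Use these to glue its restriction to $X_k-D$ to the trivial $\cI$-torsors on the discs \cite{BL}.

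Let $\Gr_n$ be the Beilinson--Drinfeld Grassmannian of the constant group $G$. It classifies points $y_1,\dots,y_n\in X$ together with a $G$-bundle trivialised away from them, and it is an increasing union of projective schemes \cite[\S5.3]{BD}, \cite[\S3.1]{Zhu}. Adding a $B$-reduction at each point of $D$ gives a $(G/B)^D$-bundle $\Fl_n\to\Gr_n$. Thus $\Fl_n$ is also an increasing union of projective schemes, and it carries a family of $\cG$-torsors by induction along $\cI\to\cG$.

\subsection{Higgs fields}
The Killing form of the Lie algebra bundle $\ad(\cE)$ gives an injection $\ad(\cE)\to\ad^*(\cE)$, which is an isomorphism off $D$. We write $\kappa$ also for the pairing of these two bundles. From $\Lie\cG\supset\Lie\cI\supset\fg\otimes\cO_X(-D)$ we get $(\Lie\cG)^*\subset\fg\otimes\cO_X(D)$. Hence $Q_i$ defines a fibrewise polynomial map
\[
Q_i:\ad^*(\cE)\otimes\Omega\to L^{d_i}.
\]
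These maps define $h$. A Higgs field is \emph{nilpotent} if all the $Q_i$ vanish on it, or equivalently if it is nilpotent at the generic point of the curve.

\subsection{The symplectic structure}\label{ss:symp}
A \emph{chart} is a smooth morphism $V\to\Bun_\cG$ from an irreducible variety. Let $e$ be its relative dimension, so that $\dim V=N+e$. The pullback $\cM_V$ of $\cM$ consists of the covectors in $T^*V$ which kill the relative tangent bundle. It is therefore cut out locally by $e$ equations. By definition, $\cN$ is isotropic (resp.\ Lagrangian) if every irreducible component of $\cN_V\subset T^*V$ is so, for every chart.

Deformations of $(\cE,\phi)$ are governed by the complex $[\,\cdot\,,\phi]:\ad(\cE)\to\ad^*(\cE)\otimes\Omega$, which is its own Serre dual. If its $\mathbb{H}^0$ vanishes, so does its $\mathbb{H}^2$. Thus the open substack $\cM^\fin$ of Higgs bundles with finite automorphism group is a smooth Deligne--Mumford stack of dimension $2N$.

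We compute with open covers $(U_\alpha)$ of the curve whose overlaps avoid $D$. A tangent vector to $\cM^\fin$ is represented by a cocycle $s=(s_{\alpha\beta})$ in $\ad(\cE)$ and a cochain $\psi=(\psi_\alpha)$ in $\ad^*(\cE)\otimes\Omega$ satisfying $\psi_\alpha-\psi_\beta=[s_{\alpha\beta},\phi]$. If a family has transition functions $g_{\alpha\beta}$ and local Higgs fields $\phi_\alpha$, its derivative in a direction $\partial$ is
\begin{equation}\label{e:KS}
s_{\alpha\beta}=(\partial g_{\alpha\beta})g_{\alpha\beta}^{-1},\qquad \psi_\alpha=\partial\phi_\alpha,
\end{equation}
written in the frame over $U_\alpha$. Let $\int:H^1(\Omega)\to\bC$ be the trace. The Liouville form is $\int\kappa(\phi,s_{\alpha\beta})$. By the Maurer--Cartan equation, its differential is
\begin{equation}\label{e:omega}
\omega\big((s,\psi),(s',\psi')\big)=\int\big(\kappa(\psi_\alpha,s'_{\alpha\beta})-\kappa(\psi'_\beta,s_{\alpha\beta})\big).
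\end{equation}
This is the Serre duality pairing on $\mathbb{H}^1$, so it is non-degenerate; compare \cite{BR}.

\section{Nilpotent Higgs fields and the very good property}

\subsection{Isotropy of the nilpotent cone}
Both theorems of this section rest on the following lemma.

\begin{lem}\label{l:conormal}
Let $Y\to V$ be a morphism from an irreducible variety to a chart. Let $k=\overline{\bC(Y)}$, and let $\cE$ be the resulting torsor on $X_k$. Then every nilpotent Higgs field $\phi$ on $\cE$, viewed as a covector on $V$, pulls back to zero on $Y$.
\end{lem}

\begin{proof}
A tangent vector to $Y$ at its geometric generic point is a $\bC$-derivation $\partial$ of $k$. It acts on $\cO_{X_k}$, and we must show that $\int\kappa(\phi,s_{\alpha\beta})=0$ for the cocycle $s$ of \eqref{e:KS}.

Lift $\cE$ to an $\cI$-torsor, with underlying $G$-bundle $P$. By (L4) and (L3), $P$ has a generic frame in which $\phi$ takes values in $\fn$. The generic $B$-reduction defined by this frame extends to a reduction $P_B$ over $X_k$, because $G/B$ is projective.

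Choose frames $\sigma_\alpha$ of $P_B$ over a Zariski cover $(U_\alpha)$ whose overlaps avoid $D$ and whose members each contain at most one point of $D$. Suppose $x\in D\cap U_\alpha$. By the Bruhat decomposition, after multiplying $\sigma_\alpha$ by an element of $B(k)$, the given reduction at $x$ is $\sigma_\alpha(x)w_\alpha B$ for some $w_\alpha\in G(\bC)$. If $U_\alpha$ misses $D$, put $w_\alpha=1$.

The $\sigma_\alpha w_\alpha$ are frames of the $\cI$-torsor, and hence of $\cE$. Their transition functions have the form $w_\alpha^{-1}b_{\alpha\beta}w_\beta$, with $b_{\alpha\beta}$ taking values in $B$. The $w_\alpha$ are constant for $\partial$. So in the frame $\sigma_\alpha w_\alpha$, the section $s_{\alpha\beta}$ takes values in $\Ad_{w_\alpha}^{-1}\fb$, while $\phi$ takes values in $\Ad_{w_\alpha}^{-1}\fn$. Since $\kappa(\fn,\fb)=0$, we get $\kappa(\phi,s_{\alpha\beta})=0$.
\end{proof}

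\begin{thm}\label{t:isotropic}
The global nilpotent cone $\cN$ is isotropic.
\end{thm}

\begin{proof}
Apply Lemma \ref{l:conormal} to an irreducible component $Y$ of $\cN_V$ and its tautological Higgs field. It says that the Liouville form of $T^*V$ vanishes on $Y$. Hence so does its differential.
\end{proof}

\subsection{Automorphisms produce nilpotent Higgs fields}

\begin{lem}\label{l:span}
Let $\cE$ be a $\cG$-torsor on $X_k$ with $d=\dim\Aut(\cE)>0$. Then the nilpotent Higgs fields on $\cE$ span a space of dimension greater than $d$.
\end{lem}

\begin{proof}
Let $H$ be a maximal torus of the affine algebraic group $\Aut(\cE)$, and put $\rho=\dim H$. Write $\ad(\cE)=\cF_0\oplus\cF_1$, where $\cF_0$ is the subbundle of $H$-weight zero and $\cF_1$ is the sum of the other weight subbundles. The connected centraliser of a maximal torus is the product of that torus and a unipotent group. So $H^0(\cF_0)=\Lie H\oplus\fu$, where $\fu$ is the Lie algebra of a unipotent group, and
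\[
d=h^0(\cF_1)+\rho+\dim\fu.
\]
The Killing form is $H$-invariant and generically non-degenerate. It therefore injects $\cF_j$ into $\cF_j^*$ for $j=0,1$, and the set of weights is stable under negation. We find nilpotent Higgs fields in each of the two summands of $\ad^*(\cE)\otimes\Omega$.

A Higgs field of non-zero weight is nilpotent, since $H$ rescales it non-trivially while preserving the homogeneous maps $Q_i$. Thus $H^0(\cF_1^*\otimes\Omega)$ is spanned by nilpotent fields. The injection $\cF_1\to\cF_1^*$ gives $\deg\cF_1\le0$. An automorphism acting trivially on $\ad(\cE)$ lies in the finite group $Z(G)$, so the weights span $X^*(H)\otimes\bQ$. As they come in opposite pairs, $\rk\cF_1\ge2\rho$. Serre duality and Riemann--Roch now give
\[
h^0(\cF_1^*\otimes\Omega)=h^0(\cF_1)-\deg\cF_1+(g_X-1)\rk\cF_1\ \ge\ h^0(\cF_1)+2\rho .
\]

Evaluation at a point off $D$ is a homomorphism of algebraic groups $\Aut(\cE)\to G_k$, so the elements of $\fu$ are nilpotent at every such point. Thus $\fu\xi_0+\fu\xi_1\subset H^0(\cF_0^*\otimes\Omega)$ is also spanned by nilpotent fields. If $\fu\ne0$, its dimension exceeds $\dim\fu$. Otherwise multiplication by $z$ would preserve $\fu$ and have an eigenvector there, which is impossible since $z$ is not constant.

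Together these spaces have dimension at least $d+\rho$, and strictly more if $\fu\neq0$. If $\rho=0$, then $\cF_1=0$ and $\dim\fu=d>0$. In both cases the total exceeds $d$.
\end{proof}

\begin{thm}\label{t:verygood}
The stack $\Bun_\cG$ is very good, and $\cM$ is a reduced and irreducible local complete intersection of dimension $2N$.
\end{thm}

\begin{proof}
Let $V$ be a chart, and let $V_d\subset V$ be the locally closed set where $h^0(\ad(\cE))=d$. Suppose $d>0$, and let $Y$ be an irreducible component of $V_d$. By Lemmas \ref{l:conormal} and \ref{l:span}, the conormal space of $Y$ at its geometric generic point has dimension greater than $d$. This proves the first assertion.

The second follows as in \cite[\S1.1]{BD}. By \S\ref{ss:symp}, every component of $\cM_V$ has dimension at least $2(N+e)-e=2N+e$. The fibres of $\cM_V$ over $V_d$ have dimension $N+d$. So for $d>0$, the part of $\cM_V$ over $V_d$ has dimension less than $2N+e$. The part over the open set $V_0$ is therefore dense, and it is a vector bundle of rank $N$. Thus $\cM_V$ is an irreducible, generically reduced local complete intersection of dimension $2N+e$, and hence is reduced. Finally, $\Bun_\cG$ is irreducible, so the images of any two charts meet, and $\cM$ is irreducible.
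\end{proof}

In particular, $\cM^\fin$ is dense in $\cM$ and $\cA$ is irreducible.

\section{Poisson commutativity and dimension of the fibres}\label{s:poisson}

\subsection{The Hamiltonians commute}

\begin{thm}\label{t:poisson}
Any two functions in $h^*\bC[\cA]$ Poisson commute.
\end{thm}

\begin{proof}
By Theorem \ref{t:verygood}, it suffices to check this on $\cM^\fin$. By the Leibniz rule, it suffices to treat pullbacks of linear functions on $\bA$. These have the form
\[
f(\cE,\phi)=\sum_i\int\mu_iQ_i(\phi),\qquad \mu_i\in H^1(\Omega\otimes L^{-d_i}).
\]
The fibre derivative of $Q_i$ at $\phi$ is a section $\nabla Q_i(\phi)$ of $\ad(\cE)\otimes\Omega^{-1}\otimes L^{d_i}$. It commutes with $\phi$ because $Q_i$ is invariant. Represent the $\mu_i$ by cocycles and put $m_{\alpha\beta}=\sum_i\mu_{i,\alpha\beta}\nabla Q_i(\phi)$. Then $(m,0)$ is a tangent vector, and \eqref{e:omega} gives
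\[
df(s,\psi)=\int\kappa(\psi_\alpha,m_{\alpha\beta})=\omega\big((s,\psi),(m,0)\big).
\]
So, up to sign, $(m,0)$ is the Hamiltonian vector of $f$. By \eqref{e:omega}, any two vectors with second entry zero are orthogonal.
\end{proof}

\subsection{Equidimensionality}

\begin{thm}\label{t:dim}
We have $\dim\cA=N$, and every non-empty fibre of $h$ has pure dimension $N$. Consequently $\cN$ is Lagrangian, and $h$ is flat over the smooth locus of $\cA$.
\end{thm}

\begin{proof}
By Theorem \ref{t:poisson}, the differentials of the functions in $h^*\bC[\cA]$ span an isotropic subspace at each point of $\cM^\fin$. So $dh$ has rank at most $N$ there, and $\dim\cA\le N$.

For $p\in\cM_V$, let $\delta(p)$ be the dimension at $p$ of the fibre of $\cM_V\to\cA$ through $p$. This function is upper semicontinuous and invariant under scaling the Higgs field. Scaling to zero takes $p$ into $\cN_V$, which has dimension at most $N+e$ by Theorem \ref{t:isotropic}. Therefore
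\[
N+e\ \le\ (2N+e)-\dim\cA\ \le\ \delta(p)\ \le\ \dim\cN_V\ \le\ N+e,
\]
and equality holds throughout. Flatness follows from miracle flatness, since $\cM_V$ is Cohen--Macaulay.
\end{proof}

\section{Properness and abelian fibres}

We show that $h$ is separated over an explicit open subset of $\cA$, and that $\cM$ is dominated by a projective $\cA$-scheme. Properness over that open subset follows.

\subsection{Integral cameral curves}
For $a=(a_i)\in\bA$, the \emph{cameral curve} $X_a$ is the subscheme of the total space of $\ft\otimes L$ defined by $Q_i(v)=a_i$ for all $i$. Over $X'$ we regard $a$ as a map to $\fc$, and there $X_a$ is $X'\times_\fc\ft$.

By (L1), these curves form a finite flat cover of $X\times\bA$, and hence a proper flat family over $\bA$. In such a family, geometric integrality of the fibre is an open condition \cite[12.2.4]{EGA}. Thus
\[
\cA^\circ=\{a\in\cA : X_a\text{ is geometrically integral}\}
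\]
is open. Put $\cM^\circ=h^{-1}(\cA^\circ)$. For $a\in\cA^\circ$ the cover $X_a\to X$ is generically \'etale, so every Higgs field over $a$ is generically regular semisimple.

\begin{lem}\label{l:nonempty}
The set $\cA^\circ$ is non-empty, and hence dense in $\cA$.
\end{lem}

\begin{proof}
Fix $v_0\in\ft^\reg$. For $q\in\fg$, consider $\phi_q=v_0\xi_0+q\xi_1$ on the trivial $G$-bundle. At each $x\in D$, choose a Borel subalgebra containing $\phi_q(x)$. This defines an $\cI$-torsor $\cP$ with $\phi_q\in H^0(\ad(\cP)\otimes\Omega)$. The induced $\cG$-torsor $\cE$ satisfies $\ad(\cP)\subset\ad(\cE)\subset\ad^*(\cE)$, so $(\cE,\phi_q)$ is a point of $\cM$. We show that its cameral curve is integral for general $q$. Let
\[
C=\{(q,y,v)\in\fg\times X'\times\ft^\reg:\ \chi(v)=\chi(v_0+z(y)q)\}.
\]
This scheme is \'etale over $\fg\times X'$. So it is smooth over $\fg$, and its open subset $z(y)\ne0$ is dense. That subset is the image of the irreducible variety $G\times\{y\in X':z(y)\neq0\}\times\ft^\reg$ under
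\[
(g,y,v)\mapsto\big((\Ad_gv-v_0)/z(y),\,y,\,v\big).
\]
Hence $C$ is irreducible. Moreover, $C\to\fg$ has the section $q\mapsto(q,y_0,v_0)$. Its generic fibre is thus smooth and connected with a rational point, and so is geometrically integral. It follows that $C_q$ is integral for general $q$.

Now $C_q$ is the part of the cameral curve of $\phi_q$ lying over a non-empty open subset of $X$. Since the cameral curve is flat over $X$, it is integral as well.
\end{proof}

\begin{lem}\label{l:sep}
The stack $\cM^\circ$ is separated, and each of its geometric points has automorphism group $Z(G)$.
\end{lem}

\begin{proof}
The diagonal of $\cM^\circ$ is affine and of finite type. We check the valuative criterion for its properness. Let $R\supset\bC$ be a discrete valuation ring with fraction field $K$. Let $(\cE,\phi)$ and $(\cE',\phi')$ be $R$-points of $\cM^\circ$, and let $u$ be an isomorphism between them over $K$. They then have the same image $a\in\cA^\circ(R)$.

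We must extend $u$ to $X_R$. The scheme of isomorphisms $\cE\to\cE'$ is affine over the regular scheme $X_R$. By Hartogs' theorem, it suffices to extend $u$ over the local ring $O$ of $X_R$ at the generic point of the special fibre. The extension will respect the Higgs fields by density.

Let $\Spec\tilde O=\Spec O\times_\fc\ft$. It is finite and flat over $\Spec O$, and its closed fibre is the spectrum of a field because the special cameral curve is integral. So $\tilde O$ is a discrete valuation ring, \'etale and Galois over $O$ with group $W$. Let $\tilde F$ be its fraction field and $v\in\ft^\reg(\tilde O)$ the tautological point. We write $w^*$ for the Galois action of $w\in W$, so that $w^*v=w(v)$.

By (L1), the frames of $\cE$ over $\tilde O$ in which $\phi$ equals $v$ form a $T$-torsor. It is trivial since $\tilde O$ is local. Choose such a frame $\sigma$, and similarly $\sigma'$ for $\cE'$. Then
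\[
u(\sigma)=\sigma'\tau\qquad\text{for some }\tau\in T(\tilde F).
\]
In the frame $w^*\sigma$, the Higgs field equals $w(v)$. So $w^*\sigma=\sigma n^{-1}$, where $n\in N_G(T)(\tilde O)$ lifts $w$. Likewise $w^*\sigma'=\sigma'(n')^{-1}$. Since $u$ is Galois invariant,
\begin{equation}\label{e:tau}
w^*\tau=(n'n^{-1})\,w(\tau),\qquad n'n^{-1}\in T(\tilde O).
\end{equation}
The Galois action preserves the valuation of $\tilde O$. By \eqref{e:tau}, the class of $\tau$ in $T(\tilde F)/T(\tilde O)=X_*(T)$ is therefore $W$-invariant. As $G$ is semisimple, this class is zero. So $u$ is defined over $\tilde O$, and hence over $O=\tilde O^W$. This proves separatedness.

Now let $u$ be an automorphism of a $k$-point of $\cM^\circ$. The automorphism group is affine and proper, so $u$ has finite order. Repeat the calculation with the fields $k(X)\subset k(X_a)$ in place of $O\subset\tilde O$, taking $\sigma'=\sigma$. Then \eqref{e:tau} reads $w^*\tau=w(\tau)$. An element of finite order in $T(k(X_a))$ is constant, so $\tau\in T(k)^W$.

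Invariance under the reflection in a simple root $r$ says that $r^\vee(r(\tau))=1$. The coroot $r^\vee$ is injective because $G$ is simply connected. So $r(\tau)=1$ for every simple root, and $u\in Z(G)$. Conversely, $Z(G)$ is central in $\cG$ and acts on every Higgs bundle.
\end{proof}

\subsection{A dominant projective family}

\begin{lem}\label{l:cover}
There is a variety $S$, projective over $\cA$, with an $\cA$-morphism $S\to\cM$ whose image contains the generic point of $\cM$.
\end{lem}

\begin{proof}
Using (L2), define a $\fg$-valued relative one-form on $X'\times\cA$ by
\[
\gamma_a=(\epsilon\circ a)\,\xi_0,\qquad a\in\cA.
\]
It satisfies $Q_i(\gamma_a)=a_i$.

Let $(\cE,\phi)\in\cM(k)$ be a geometric generic point, with image $a$ in $\cA$. By Lemma \ref{l:nonempty}, $a\in\cA^\circ(k)$. Over $k(X)$, the frames of $\cE$ in which $\phi$ equals $\gamma_a$ form a torsor under the centraliser of $\gamma_a$, which is a torus. By (L4), such a frame exists. It is regular away from finitely many points $y_1,\dots,y_n\in X(k)$, among which we include all points of $X-X'$. Together with a lift of $\cE$ to an $\cI$-torsor, it defines a point $p\in\Fl_n(k)$.

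Let $S$ be the reduced closure of the image of
\[
(a,p):\Spec k\to\cA\times\Fl_n .
\]
By \S\ref{ss:torsors}, $S$ is an irreducible variety, projective over $\cA$. It carries a family $\cE_S$ of $\cG$-torsors. This family is trivialised off the relative Cartier divisor $\Delta\subset X\times S$ given by the sum of the $n$ marked points. The complement of $\Delta$ lies in $X'\times S$. So $\gamma$ defines a section of $\cF=\ad^*(\cE_S)\otimes\Omega$ off $\Delta$, and hence a section of $\cF(j\Delta)$ for some $j\geq0$.

Its polar part is a section of the direct image of $\cF(j\Delta)/\cF$ on $S$. This direct image is a vector bundle whose formation commutes with base change, because $j\Delta$ is finite and flat over $S$. The polar part vanishes at $(a,p)$, where $\gamma$ is the Higgs field $\phi$. It therefore vanishes on all of $S$. The family $(\cE_S,\gamma)$ is the required morphism.
\end{proof}

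\begin{thm}\label{t:proper}
The map $h:\cM\to\cA$ is surjective, and $h:\cM^\circ\to\cA^\circ$ is proper.
\end{thm}

\begin{proof}
The map $S\to\cA$ is projective and dominant, so it is surjective. Hence so is $h$.

Let $S^\circ$ be the preimage of $\cA^\circ$ in $S$. It is proper over $\cA^\circ$, and $\cM^\circ$ is separated by Lemma \ref{l:sep}. So $S^\circ\to\cM^\circ$ is proper. Its image is closed and contains the generic point, and is therefore all of $\cM^\circ$. It follows that $\cM^\circ\to\cA^\circ$ is quasi-compact and universally closed. Being also separated and locally of finite type, it is proper.
\end{proof}

\subsection{The generic fibres}

\begin{thm}\label{t:fibres}
There is a dense open $U\subset\cA$ such that $h^{-1}(U)\to U$ is smooth and proper, and each of its fibres is Lagrangian and is a $Z(G)$-gerbe over a disjoint union of abelian varieties.
\end{thm}

\begin{proof}
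By Lemma \ref{l:sep}, $\cM^\circ$ is open in $\cM^\fin$ and its inertia is the constant group $Z(G)$. It is therefore a $Z(G)$-gerbe over a smooth symplectic algebraic space $M^\circ$ of dimension $2N$. By Theorem \ref{t:proper}, $M^\circ$ is proper over $\cA^\circ$. Generic smoothness gives a smooth dense open $U\subset\cA^\circ$ over which $M^\circ$, and hence $\cM^\circ$, is smooth.

Let $\Phi$ be a connected component of the fibre of $M^\circ$ over $a\in U$. It is a compact complex manifold of dimension $N$. Choose $N$ functions in $\bC[\cA]$ which are local coordinates at $a$. Their Hamiltonian vector fields are linearly independent at each point of $\Phi$. By Theorem \ref{t:poisson}, these fields are tangent to $\Phi$, are mutually $\omega$-orthogonal, and commute. So $\Phi$ is Lagrangian, and their flows define a transitive action of $\bC^N$ on $\Phi$ with discrete stabiliser.

Thus $\Phi$ is a compact complex torus, and in particular is K\"ahler. It is also a proper algebraic space, so it has $N$ algebraically independent meromorphic functions. A compact K\"ahler manifold of dimension $N$ with this property is projective \cite{Moi}. Hence $\Phi$, with any choice of origin, is an abelian variety.
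\end{proof}

Theorems \ref{t:verygood}, \ref{t:poisson}, \ref{t:dim}, \ref{t:proper} and \ref{t:fibres} together prove Theorem \ref{t:main}.

\end{document}
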